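\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator*{\esssup}{ess\,sup}
\numberwithin{equation}{section}
\allowdisplaybreaks

\title[Conservation laws with rough flux and transport noise]
{On the Cauchy problem for scalar conservation laws with rough flux and
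Brownian or L\'evy transport noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study scalar conservation laws and nonlinear transport equations whose velocity
$b(t,x,u)$ need not have a weak gradient in $x$, under a perturbation of transport type.
For Brownian noise we prove existence, pathwise uniqueness and stability of entropy
solutions when $b$ is Lipschitz in $u$ and merely bounded and measurable in $(t,x)$, or in
the subcritical Ladyzhenskaya--Prodi--Serrin class, subject to an integrability condition on
its divergence. For $\alpha$-stable noise, $1<\alpha<2$, H\"older continuity in $x$ of order
$\beta>1-\alpha/2$ suffices. This gives a nonlinear counterpart of the theorem of Flandoli,
Gubinelli and Priola and removes the Sobolev regularity assumed by Gess and Maurelli. The
proof uses Kruzhkov's doubling of variables with a kernel adapted to each level of the
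solution.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Let $(\Omega,\F,\{\F_t\}_{t\ge0},P)$ be a stochastic basis with a complete, right-continuous
filtration. It carries an $\R^d$-valued $\{\F_t\}$-L\'evy process $L$ of one of two kinds:
\begin{itemize}
\item[(B)] a standard Brownian motion;
\item[(S)] a rotationally invariant $\alpha$-stable process with $1<\alpha<2$ and L\'evy measure
$\mu(de)=c_{d,\alpha}|e|^{-d-\alpha}\,de$.
\end{itemize}
Fix $T>0$ and put $\Pi_T=[0,T)\times\R^d$. The subject of this article is the Cauchy problem
\begin{equation}\label{eq:main}
du+b(t,x,u)\cdot\nabla u\,dt+\nabla u\diamond dL_t=c(t,x,u)\,dt\quad\text{in }\Pi_T,
\qquad u(0,\cdot)=u_0,
\end{equation}
for a scalar unknown $u$ with values in $I=[0,1]$. The symbol $\diamond$ stands for the
Stratonovich integral in case (B) and for the Marcus integral in case (S). Both obey the
classical chain rule, so the noise acts by translation: \eqref{eq:main} says that
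$v(t,x)=u(t,x+L_t)$ solves
\begin{equation}\label{eq:shift}
\partial_tv+b(t,x+L_t,v)\cdot\nabla v=c(t,x+L_t,v),\qquad v(0,\cdot)=u_0 .
\end{equation}

\begin{rem}\label{rem:cases}
The choice $b=\partial_\xi F$, $c=-\Div_xF$, for a flux $F(t,x,\xi)$, gives the conservation law
\begin{equation}\label{eq:cl}
du+\Div F(t,x,u)\,dt+\nabla u\diamond dL_t=0 .
\end{equation}
The choice $c=0$ gives the nonlinear transport equation. In that case an affine change of the
unknown reduces any bounded initial datum to one with values in $I$.
\end{rem}

\begin{rem}\label{rem:example}
Without noise the problem is ill posed under our assumptions. Here is a variant of the examples
in \cite{FGP,GM}. Let $d=2$, $c=0$, $u_0=0$, $T\le2/3$ and
\[
b(x,\xi)=(1+\xi)\big(\sigma_1(x_1),\sigma_2(x_1)\big),\qquad
\sigma_1(s)=2\,\mathrm{sign}(s)\min(|s|^{1/2},1),
\]
where $\sigma_2$ is any bounded measurable function. For $L=0$, both $u=0$ and
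$u=\mathbf 1_{\{|x_1|<(3t/2)^2\}}$ are entropy solutions. Indeed, in the variable
$X=|x_1|^{1/2}$ the second one is the admissible shock of
$\partial_tu+\partial_X(u+u^2/2)=0$ from $1$ to $0$. With Brownian noise,
Theorem~\ref{thm:unique} below shows that $u=0$ is the only entropy solution.
\end{rem}

\subsection{Studies on transport equations and conservation laws with Brownian transport noise}
For the deterministic linear transport equation, the uniqueness theory of DiPerna and Lions
\cite{DL} and Ambrosio \cite{Am} requires $b$ to be of class $W^{1,1}$ or $BV$ in space.
Flandoli, Gubinelli and Priola \cite{FGP} discovered that Brownian transport noise makes this
derivative unnecessary: H\"older continuity of $b$ and an integrability condition on $\Div b$
are enough. The linear theory now reaches bounded measurable fields and fields in the
Ladyzhenskaya--Prodi--Serrin class \cite{MNP,FF,BFGM}.

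The extension to a velocity that depends on the solution was raised in \cite{FGP}, together with
the main obstacle. The drift $b(t,x,u(t,x))$ is random, and the noise need not regularise a
random drift. The closest result to ours is that of Gess and Maurelli \cite{GM}. They prove
wellposedness of \eqref{eq:main} in case (B), with $c=0$, when $b$ is bounded, of class
$W^{1,1}_{\rm loc}$ in $x$, and has divergence in $L^p$ for some $p>d$. As in the work of
Attanasio and Flandoli \cite{AF} on the linear equation, they first apply the DiPerna--Lions
commutator lemma and then take expectations. The noise thus relaxes the condition on the
divergence, but the weak gradient of $b$ is still needed. The results of Gess and Smith \cite{GS}
for nonlinear noise also concern Sobolev fields. To our knowledge it has remained open whether
noise can replace the weak gradient in a nonlinear equation, as it does in the linear one.

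\subsection{Relevant studies on problems with L\'evy noise}
Entropy solutions for equations with a L\'evy noise source were constructed by Biswas, Karlsen
and Majee \cite{BKM}, and in the degenerate parabolic case by Biswas, Majee and Vallet
\cite{BMV}, building on \cite{BVW}. The method of \cite{BMV} is to double the variables
between two approximate solutions, using a one-sided mollifier in time that respects the
filtration. The two approximation parameters are sent to their limits one after the other, and
the resulting Kato inequality forces the Young measure to be a Dirac mass. No compactness
estimate is needed. This suits our problem, where no $BV$ bound is available.

For ordinary differential equations with a $\beta$-H\"older drift and additive $\alpha$-stable
noise, Priola \cite{Pr} proved pathwise uniqueness when $\alpha\ge1$ and $\beta>1-\alpha/2$. The
corresponding linear transport equation is treated in \cite{BPZZ}. We claim nothing new for
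linear equations.

\subsection{Goal of the study and outline of the paper}
We show that \eqref{eq:main} is well posed without any weak gradient of $b$. In case (B) the
field may be bounded and measurable in $(t,x)$, or belong to $L^q_tL^p_x$ with $d/p+2/q<1$. In
case (S) it may be $\beta$-H\"older in $x$ with $\beta>1-\alpha/2$.

We follow the strategy of \cite{BMV} but change the doubling kernel. Each level $\xi$ of the
solution is carried by the deterministic field $b(t,x,\xi)$. To this field we attach the map
$\Theta_\xi(t,x)=x+U(t,x,\xi)$ of Zvonkin \cite{Zv}, in the form used in \cite{FGP,Pr}, and
we replace Kruzhkov's kernel $\rho_\delta(x-y)$ by a normalised version of
$\rho_\delta(\Theta_\xi(t,x)-\Theta_\xi(t,y))$. In expectation, this removes the singular term
$(b(t,x,\xi)-b(t,y,\xi))\cdot\nabla\rho_\delta(x-y)$.

A kernel that depends on $\xi$ interacts with the entropy dissipation. Such kernels, transported by
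characteristics, and the errors they cause appear in the work of Lions, Perthame and Souganidis
\cite{LPS} on fluxes that are smooth in $x$. Here the error has the size of
$\partial_\xi\nabla U$ and does not vanish with $\delta$. It can be made small by taking the
resolvent parameter $\lambda$ in the equation for $U$ large, but other terms then grow with
$\lambda$. The point of the proof is that, for the normalised kernel, all these other terms are
commutators which vanish as $\delta\to0$. We may therefore let $\delta\to0$ first and
$\lambda\to\infty$ afterwards.

Section~\ref{sec:frame} contains the assumptions and the main results. In Section~\ref{sec:reg} we
solve a regularised problem and estimate $U$. Section~\ref{sec:exist} proves the Kato inequality and
deduces existence. Uniqueness follows in Section~\ref{sec:unique}. A pathwise doubling lemma is
proved in the Appendix.

\section{Technical framework and statements of the main results}\label{sec:frame}
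We put $\alpha=2$ in case (B), and $\varpi(x)=(1+|x|^2)^{-(d+1)/2}$. An integral without a
stated domain is a Lebesgue integral over all the variables on which the integrand depends, with
$t\in(0,T)$, $x,y\in\R^d$ and $\xi\in I$. Local integrability means integrability when the space
variables stay in bounded sets. Test functions on $\Pi_T$ need not vanish at $t=0$. For a
function $g$ of $\xi$ we write $g^*=\sup_{\xi\in I}|g|$, and for a function of $(t,x)$ we write
\[
\|g\|_{q,p}=\Big\|\sup_{z\in\R^d}\|g(t,\cdot)\|_{L^p(B_1(z))}\Big\|_{L^q(0,T)} .
\]

Let $K_t$, $P_t$ and $\A$ be the density, the semigroup and the generator of $L$. On functions of
two space variables they act along the diagonal. Thus
$P_t\varphi(x,y)=\E\,\varphi(x+L_t,y+L_t)$, and $\A\varphi$ equals
\[
\frac12\sum_{j=1}^d(\partial_{x_j}+\partial_{y_j})^2\varphi
\quad\text{or}\quad
\int_{\R^d}\big\{\varphi(x+e,y+e)-\varphi(x,y)
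-\mathbf 1_{|e|\le1}\,e\cdot(\nabla_x+\nabla_y)\varphi(x,y)\big\}\mu(de)
\]
in cases (B) and (S) respectively. The kernel $K_t(x)=t^{-d/\alpha}K_1(t^{-1/\alpha}x)$ is even,
and $|\nabla^jK_1(x)|\le C(1+|x|)^{-d-\alpha}$ for $j\le2$. These classical facts give, for
$0<s\le T$,
\begin{align}
\big\||\nabla^jK_s|*|g|\big\|_\infty&\le Cs^{-(j+d/p)/\alpha}\sup_z\|g\|_{L^p(B_1(z))},
&&j=0,1,\quad 1\le p\le\infty,\label{eq:K1}\\
\|\nabla P_sg\|_{C^\gamma}&\le Cs^{-(1+\gamma-\beta)/\alpha}\|g\|_{C^\beta},
&&0<\beta\le\gamma<1,\label{eq:K2}\\
|P_sg|&\le C_g\,\varpi,&&g\text{ bounded with compact support}.\label{eq:K3}
\end{align}

\subsection{Entropy inequalities}
Our approximations will have random coefficients, so we allow these in the definitions.

\begin{defi}[Coefficient pair]
A coefficient pair is a progressively measurable map
$(b,c):\Omega\times\Pi_T\times I\to\R^d\times\R$ such that the distribution $\Div_xb$ is a
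function, $c$ is absolutely continuous in $\xi$ and vanishes at $\xi=0$ and $\xi=1$, and
\[
\|(b,c)\|:=\E\int\big(|b|+|\Div_xb|+|\partial_\xi c|\big)\varpi(x)<\infty .
\]
\end{defi}

Note that $c^*\le\int_I|\partial_\xi c|\,d\xi$. A tilde denotes translation by the noise, as in
$\tilde b(t,x,\xi)=b(t,x+L_t,\xi)$. If $v$ is a smooth solution of \eqref{eq:shift}, then
\[
\partial_t\eta(v)+\Div\int_0^v\eta'(\xi)\,\tilde b\,d\xi
=\int_0^v\eta'(\xi)\Div_x\tilde b\,d\xi+\eta'(v)\,\tilde c(t,x,v).
\]
Replacing this identity by an inequality for convex $\eta$ gives Kruzhkov's notion of solution.

\begin{defi}[Entropy solution]\label{def:sol}
A progressively measurable $u:\Omega\times\Pi_T\to I$ is an entropy solution of \eqref{eq:main} if,
almost surely, $v=\tilde u$ satisfies
\begin{equation}\label{eq:entropy}
\int\eta(u_0)\psi(0,x)+\int_{\Pi_T}\Big\{\eta(v)\partial_t\psi
+\int_0^v\eta'(\xi)\Div_x(\tilde b\psi)\,d\xi+\eta'(v)\,\tilde c(t,x,v)\,\psi\Big\}\,dx\,dt\ge0
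\end{equation}
for all convex $\eta\in C^2(I)$ and all $0\le\psi\in C^1_c(\Pi_T)$.
\end{defi}

We use the following form of \eqref{eq:entropy}, which is the kinetic formulation of \cite{LPT}
written without the defect measure. Put $\chi(r,\xi)=\mathbf 1_{\{\xi<r\}}$, $\bar\chi=1-\chi$ and
\[
\tilde\D\Psi=\partial_t\Psi+\Div_x(\tilde b\Psi)+\partial_\xi(\tilde c\Psi).
\]

\begin{lem}\label{lem:kinetic}
The inequalities \eqref{eq:entropy} are equivalent to
\begin{equation}\label{eq:kinetic}
\int\chi(u_0,\xi)\Psi(0,x,\xi)+\int\chi(v,\xi)\,\tilde\D\Psi\ge0
\end{equation}
for all $\Psi\in C_c^1(\Pi_T\times I)$ that are nondecreasing in $\xi$.
\end{lem}

\begin{proof}
For $\Psi=\eta'(\xi)\psi(t,x)$ the two inequalities coincide. Taking $\eta(\xi)=\pm\xi$ gives
equality in \eqref{eq:kinetic} whenever $\Psi$ does not depend on $\xi$. For general $\Psi$, let
$B_{i,N}$ be the Bernstein basis polynomials. The Bernstein approximation of $\Psi$ is
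\[
\Psi(t,x,0)+\sum_{j=1}^N\Big(\Psi\big(t,x,\tfrac jN\big)-\Psi\big(t,x,\tfrac{j-1}N\big)\Big)
\sum_{i\ge j}B_{i,N}(\xi).
\]
The inner sums are nondecreasing in $\xi$ and their coefficients are nonnegative. So this function
satisfies \eqref{eq:kinetic}, and it converges to $\Psi$ in $C^1$.
\end{proof}

We make the following assumptions.
\begin{itemize}
\item[\textbf{A.1}] $(b,c)$ is a deterministic coefficient pair.
\item[\textbf{A.2}] $b=a+\hat a$, where $\hat a$ is bounded and $\nabla_x\hat a$ is locally
integrable. Moreover:
\begin{itemize}
\item[(B)] there are $p,q\in(2,\infty]$ with $d/p+2/q<1$ and a function $\bar b(t,x)$ with
$\|\bar b\|_{q,p}<\infty$ such that
\[
|a|+|\hat a|\le\bar b,\qquad |a(t,x,\xi)-a(t,x,\xi')|\le\bar b(t,x)\,|\xi-\xi'| ;
\]
\item[(S)] $\hat a=0$ and, for some $\beta\in(1-\alpha/2,1)$, the maps
$\xi\mapsto a(t,\cdot,\xi)\in C^\beta(\R^d)$ are bounded and Lipschitz, uniformly in $t$. In this
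case we put $p=q=\infty$ and $\bar b=\|b\|_\infty$.
\end{itemize}
\item[\textbf{A.3}] $\Div_xb+\partial_\xi c\le h(t,x)$, where $h\ge0$ and $\|h\|_{q_1,p_1}<\infty$
for some $p_1,q_1\in[1,\infty]$ with $d/p_1+\alpha/q_1<\alpha$.
\item[\textbf{A.4}] Initial data are $\F_0\otimes\mathcal B(\R^d)$-measurable and take values in $I$.
\end{itemize}
For the conservation law \eqref{eq:cl}, A.3 holds with $h=0$. The field of
Remark~\ref{rem:example} satisfies A.1--A.3 in case (B), with $\hat a=0$, $p=q=q_1=\infty$ and
$p_1=3/2$. These are the main results.

\begin{thm}[Existence and stability]\label{thm:exist}
Under A.1--A.4, problem \eqref{eq:main} has an entropy solution $u$ with the following property.
Let $(b_n,c_n)$ be any coefficient pairs with $\|(b_n-b,c_n-c)\|\to0$, and let $u_n$ be entropy
solutions for these coefficients with datum $u_0$. Then $u_n\to u$ in
$L^1(\Omega\times(0,T)\times B_R)$ for every $R>0$.
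\end{thm}

\begin{thm}[Uniqueness]\label{thm:unique}
Under A.1--A.4, let $u_1,u_2$ be entropy solutions of \eqref{eq:main} with data $u_{0,1},u_{0,2}$.
Then
\begin{equation}\label{eq:compare}
\esssup_{(t,x)\in\Pi_T}\E\big(u_1(t,x)-u_2(t,x)\big)^+
\le C\,\esssup_{x\in\R^d}\E\big(u_{0,1}(x)-u_{0,2}(x)\big)^+,
\end{equation}
with $C$ independent of the solutions. In particular, entropy solutions are pathwise unique and
obey the comparison principle. If $b$ is bounded and $h$ is a constant, then for almost every $t$
\begin{equation}\label{eq:L1}
\E\big\|(u_1(t)-u_2(t))^+\big\|_{L^1(\R^d)}\le e^{ht}\,\E\big\|(u_{0,1}-u_{0,2})^+\big\|_{L^1(\R^d)} .
\end{equation}
\end{thm}

\begin{rem}
The case $a=0$, $c=0$ in (B) corresponds to the setting of \cite{GM}. The new ingredient is the part
$a$. It matters for $d\ge2$, since in one dimension A.1 already provides a weak derivative. As
Theorem~\ref{thm:exist} applies to the filtration generated by $u_0$ and $L$, the solution is
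probabilistically strong. We do not prove uniqueness among non-adapted solutions, and we do not
treat the critical exponents or the range $\alpha\le1$.
\end{rem}

\section{The regularised problem and a priori bounds}\label{sec:reg}
Extend the coefficients by zero for $t\notin[0,T)$. Extend $a$ and $\hat a$ to all $\xi\in\R$ by even
reflection at $0$ and $1$, and $c$ by odd reflection. Let $a^n,\hat a^n$ be the mollifications of
$a,\hat a$ in $(t,x,\xi)$ at scale $1/n$, with a kernel that is even in $\xi$, and put
$b^n=a^n+\hat a^n$. Let $c^n$ be the mollification of $c$, multiplied by a smooth cut-off
$\phi(x/n)$ with $\phi=1$ near the origin.

These functions are smooth and bounded with all their derivatives. Moreover $c^n$ vanishes at
$\xi=0,1$, $\sup_n\|\hat a^n\|_\infty<\infty$, and
\begin{equation}\label{eq:moll}
\|(b^n-b,c^n-c)\|\to0,\qquad \nabla_x\hat a^n\to\nabla_x\hat a\quad\text{in }L^1_{\rm loc}.
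\end{equation}

\subsection{Existence of solutions to the regularised problem}

\begin{prop}\label{prop:approx}
There are coefficient pairs $(b_n,c_n)$ with $\|(b_n-b,c_n-c)\|\to0$ for which \eqref{eq:main} has
entropy solutions $u_n$ with datum $u_0$.
\end{prop}

\begin{proof}
Put $F^n=\int_0^\xi b^n\,d\xi'$ and $S^n=c^n+\Div_xF^n$. The deterministic equation
$\partial_tv+\Div F^n(t,x,v)=S^n(t,x,v)$ has smooth coefficients, and the constants $0$ and $1$
solve it. By Kruzhkov's theorem \cite{Kr}, every $I$-valued datum given at a time $s$ produces a
unique $I$-valued entropy solution. This solution is continuous in time with values in
$L^1_{\rm loc}$, and depends continuously on the datum in that space.

Take a finite partition of $[0,T)$, and let $\pi_n(t)$ be the left endpoint of the interval
containing $t$. Define
\[
(b_n,c_n)(t,x,\xi)=(b^n,c^n)(t,x+L_{\pi_n(t)}-L_t,\xi).
\]
Then $\|(b_n-b^n,c_n-c^n)\|\le C_n\sup_t\E|L_t-L_{\pi_n(t)}|\le1/n$ if the partition is fine enough.
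On each interval, $(\tilde b_n,\tilde c_n)$ is the translate of $(b^n,c^n)$ by the fixed vector
$L_{\pi_n(t)}$. Solving successively on the intervals gives a continuous adapted
$L^1_{\rm loc}$-valued process $v_n$ that satisfies \eqref{eq:entropy} for
$(\tilde b_n,\tilde c_n)$. Put $u_n(t,x)=v_n(t,x-L_t)$.
\end{proof}

\subsection{A priori bounds for the Zvonkin maps}
We write $(\nabla U)_{ij}=\partial_{x_j}U_i$. The next lemma is a standard resolvent estimate, with
$\xi$ as a parameter.

\begin{lem}\label{lem:U}
For each $\eps\in(0,\frac12]$ there is $\lambda>0$ such that, for every $n$, the problem
\begin{equation}\label{eq:U}
\partial_tU+\A U+(\Id+\nabla U)\,a^n=\lambda U,\qquad U(T,\cdot,\cdot)=0,
\end{equation}
has a solution $U=U^n:[0,T]\times\R^d\times I\to\R^d$, smooth and bounded with all its derivatives,
with the following properties.
\begin{itemize}
\item[(1)] $|\nabla U^n|+|\partial_\xi\nabla U^n|\le\eps$.
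\item[(2)] In case (B) there is $r>2$ such that $\{\nabla^2U^n\}_n$ is bounded in
$L^r((0,T)\times B_R\times I)$ for every $R$.
\item[(3)] In case (S) there is $\gamma\in(\alpha/2,1)$ such that
$|\nabla U^n(t,x,\xi)-\nabla U^n(t,x',\xi)|\le\min(|x-x'|^\gamma,1)$.
\end{itemize}
\end{lem}

\begin{proof}
Let $R_\lambda g(t)=\int_t^Te^{-\lambda(s-t)}P_{s-t}g(s)\,ds$. We use two spaces of functions of
$(t,x)$. In case (B), $\mathcal X=L^\infty$ and $\mathcal Y$ is normed by $\|\cdot\|_{q,p}$. In
case (S), $\mathcal X=L^\infty_tC^\gamma_x$ and $\mathcal Y=L^\infty_tC^\beta_x$, where
\[
\max(\beta,\alpha/2)<\gamma<\min(1,\alpha+\beta-1).
\]
Such a $\gamma$ exists because $\alpha>1$ and $\beta>1-\alpha/2$. In both cases
\[
\|Vg\|_{\mathcal Y}\le C\|V\|_{\mathcal X}\|g\|_{\mathcal Y},\qquad
\|\nabla R_\lambda g\|_{\mathcal X}\le\kappa_\lambda\|g\|_{\mathcal Y},\qquad
\lim_{\lambda\to\infty}\kappa_\lambda=0 .
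\]
In case (B) the second bound follows from \eqref{eq:K1} and H\"older's inequality in time, since
$(1+d/p)/2<1-1/q$. In case (S) it follows from \eqref{eq:K2}, since $1+\gamma-\beta<\alpha$.

By A.2, the $\mathcal Y$-norms of $a^n(\cdot,\xi)$ and $\partial_\xi a^n(\cdot,\xi)$ are bounded
uniformly in $n$ and $\xi$. So for large $\lambda$ the map
$V\mapsto\nabla R_\lambda((\Id+V)a^n)$ is a contraction of $\mathcal X$, and its fixed point
satisfies $\|V\|_{\mathcal X}\le C\kappa_\lambda$. All derivatives of $a^n$ belong to $\mathcal Y$.
Taking difference quotients in the fixed point equation, we find by induction that all derivatives of
$V$ in $(x,\xi)$ belong to $\mathcal X$. In particular
\[
\partial_\xi V=\nabla R_\lambda\big((\Id+V)\,\partial_\xi a^n+(\partial_\xi V)\,a^n\big),
\qquad\text{so that}\qquad\|\partial_\xi V\|_{\mathcal X}\le C\kappa_\lambda .
\]
The function $U=R_\lambda((\Id+V)a^n)$ has gradient $V$ and solves \eqref{eq:U}, and the equation
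gives its regularity in time. Taking $\lambda$ large yields (1) and (3).

In case (B), \eqref{eq:K1} also bounds $U^n$ uniformly. Choose a finite $r\in(2,\min(p,q)]$ and
$\phi\in C_c^\infty(\R^d)$. Then $(\partial_t+\frac12\Delta)(\phi U^n)$ is bounded in
$L^r(\Pi_T)$, uniformly in $n$ and $\xi$, and $\phi U^n$ vanishes at $t=T$. The maximal regularity
estimate $\|\nabla^2g\|_{L^r}\le C\|\partial_tg+\frac12\Delta g\|_{L^r}$ for such functions
\cite{Ky} gives (2).
\end{proof}

\section{Existence of entropy solution}\label{sec:exist}
We first derive a two-point inequality that is stable under weak limits. We then insert the
kernels built from Lemma~\ref{lem:U} and obtain a Kato inequality. This will show that the
approximate solutions converge strongly.

\subsection{Doubling of variables}
We call $(\varphi,\theta)$ \emph{admissible} if $\varphi(t,x,y,\xi)\ge0$ and $\theta(t,x)\ge0$ have
compact support in $\Pi_T\times\R^d\times I$ and in $\Pi_T$ respectively, and
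\begin{equation}\label{eq:adm}
\int_{\R^d}|\partial_\xi\varphi(t,x,y,\xi)|\,dy\le\theta(t,x),\qquad
\int_{\R^d}|\partial_\xi\varphi(t,x,y,\xi)|\,dx\le\theta(t,y).
\end{equation}
For smooth $\theta$ we use the seminorm
\[
[\theta]=\|\theta(0,\cdot)\|_{L^1}+\|\partial_t\theta+\A\theta\|_{L^1}
+2\sup_{\Pi_T}\frac{|\theta|+|\nabla\theta|}{\varpi}.
\]

\begin{prop}\label{prop:double}
For $i=1,2$, let $u_i$ be an entropy solution for a coefficient pair $(b_i,c_i)$ with datum
$u_{0,i}$. Then, for every smooth admissible $(\varphi,\theta)$,
\begin{align}
0\le{}&\E\int\chi(u_{0,1}(x),\xi)\,\bar\chi(u_{0,2}(y),\xi)\,\varphi(0,x,y,\xi)\notag\\
&+\E\int\chi(u_1(t,x),\xi)\,\bar\chi(u_2(t,y),\xi)\Big\{\partial_t\varphi+\A\varphi
+\Div_x\big(b_1(t,x,\xi)\varphi\big)\notag\\
&\hspace{4.6cm}+\Div_y\big(b_2(t,y,\xi)\varphi\big)
+\partial_\xi\big(c_1(t,x,\xi)\varphi\big)\Big\}\notag\\
&+\E\int\varphi^*\,\big(c_1(t,x,\cdot)-c_2(t,y,\cdot)\big)^*
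+[\theta]\sum_{i=1}^2\big(1+\|(b_i,c_i)\|\big).\label{eq:double}
\end{align}
\end{prop}

\begin{proof}
Extend $\varphi$ and $\theta$ by zero for $t\ge T$. For $0<\tau\le T$ put
\[
\varphi^\tau(t,x,y,\xi)=\frac1\tau\int_0^\tau\varphi(t+s,x+L_{t+s},y+L_{t+s},\xi)\,ds,
\]
and define $\theta^\tau$ in the same way. For each $\omega$ the pair $(\varphi^\tau,\theta^\tau)$ is
admissible and Lipschitz in $t$. Lemma~\ref{lem:path} is a pathwise statement, so it applies to
$v_i=\tilde u_i$ and this pair, although the pair is not adapted. In the term of \eqref{eq:path}
containing $(\varphi^\tau)^*$, we bound that factor by the corresponding average of $\varphi^*$.

Now change $(x,y)$ to $(x-L_t,y-L_t)$ in the integrals. This removes all tildes. The solutions and the
coefficients at time $t$ are $\F_t$-measurable, while the test functions now depend on $\omega$ only
through the increments $L_{t+s}-L_t$. Hence, after taking expectations, $\varphi^\tau$ is replaced by
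$\frac1\tau\int_0^\tau P_s\varphi(t+s)\,ds$. The same holds for its derivatives in $(x,y,\xi)$,
and for $\varphi^*$ and $\theta^\tau$. These functions converge pointwise as $\tau\to0$. By
\eqref{eq:K3} they are bounded by $C\varpi(x)$, and those depending on $y$ vanish outside a fixed
strip $|x-y|\le R$. This justifies Fubini's theorem and dominated convergence.

The time derivative $\partial_t\varphi^\tau$ is replaced by
\[
\frac{P_\tau\varphi(t+\tau)-\varphi(t)}\tau
=\frac1\tau\int_0^\tau P_s(\partial_t+\A)\varphi(t+s)\,ds,
\]
which converges to $(\partial_t+\A)\varphi$ in $L^1$. The same holds for $\theta$. In the limit, the
terms involving $\theta$ and the $i$-th solution are at most $[\theta](1+\|(b_i,c_i)\|)$.
\end{proof}

For a deterministic field $b$, put
\[
\G_b\varphi=\partial_t\varphi+\A\varphi+\Div_x\big(b(t,x,\xi)\varphi\big)
+\Div_y\big(b(t,y,\xi)\varphi\big).
\]

\begin{defi}\label{def:pair}
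Let $f_1,f_2:\Omega\times\Pi_T\times I\to[0,1]$ be measurable, and set
\[
G=\E\big[f_1(t,x,\xi)\big(1-f_2(t,y,\xi)\big)\big],\qquad
G_0=\E\big[\chi(u_{0,1}(x),\xi)\,\bar\chi(u_{0,2}(y),\xi)\big].
\]
We call $(f_1,f_2)$ a \emph{Kruzhkov pair} with data $(u_{0,1},u_{0,2})$ if there is a constant $C_0$
such that, for all smooth admissible $(\varphi,\theta)$,
\begin{equation}\label{eq:pair}
0\le\int G_0\,\varphi(0)+\int G\,\big\{\G_b\varphi+\partial_\xi(c(t,x,\xi)\varphi)\big\}
+\int\varphi^*\big(c(t,x,\cdot)-c(t,y,\cdot)\big)^*+C_0[\theta].
\end{equation}
\end{defi}

\subsection{Uniqueness of the Young measure valued limit}
Fix $0\le\psi\in C_c^\infty(\Pi_T)$ and $\eps\in(0,\frac12]$, and take $\lambda$ and $U=U^n$ from
Lemma~\ref{lem:U}. Let $\rho\in C_c^\infty(B_1)$ be nonnegative with integral one. For
$0<\delta\le\frac12$ define
\begin{equation}\label{eq:kernel}
\zeta=\frac{x-y+U(t,x,\xi)-U(t,y,\xi)}\delta,\qquad
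k=\delta^{-d}\rho(\zeta),\qquad Z=\int_{\R^d}k\,dy,\qquad
\varphi_{\delta,n}=\psi(t,x)\,\frac kZ .
\end{equation}
Since $|\nabla U|\le\frac12$, the map $y\mapsto y+U(t,y,\xi)$ is a diffeomorphism of $\R^d$. It follows
that $k$ is supported in the strip $\Sigma_\delta=\{|x-y|\le2\delta\}$ and that
$(2/3)^d\le Z\le2^d$. The following lemma is the central step.

\begin{lem}\label{lem:kernel}
The function $\varphi=\varphi_{\delta,n}$ is smooth and has the following properties.
\begin{itemize}
\item[(1)] $\int_{\R^d}\varphi\,dy=\psi$ and
$\int_{\R^d}\G_{b^n}\varphi\,dy=\partial_t\psi+\A\psi+\Div_x(b^n\psi)$.
\item[(2)] With a constant $C$ that depends only on $d,\rho,\psi$,
\[
\varphi\le C\delta^{-d},\qquad|\nabla_{x,y}\varphi|\le C\delta^{-d-1},\qquad
|\partial_\xi\varphi|\le C\eps\,\delta^{-d}.
\]
\item[(3)] $\G_{b^n}\varphi$ vanishes outside $\Sigma_\delta$. For fixed $\eps$, the functions
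\[
R_{\delta,n}(t,x,z,\xi)=\delta^d\,(\G_{b^n}\varphi)(t,x,x+\delta z,\xi),\qquad |z|\le2,
\]
form a uniformly integrable family on $(0,T)\times B_R\times B_2\times I$ for every $R$. For $|x|$
large they are bounded by $C\varpi(x)$, uniformly in $\delta$ and $n$.
\end{itemize}
\end{lem}

\begin{proof}
The first identity in (1) is the definition of $Z$. The second follows from it, because derivatives
in $y$ integrate to zero and $\int\varphi(t,x+e,y+e,\xi)\,dy=\psi(t,x+e)$.

On $\Sigma_\delta$, Lemma~\ref{lem:U}(1) gives $|\partial_\xi\zeta|\le2\eps$ and
$|\nabla_{x,y}\zeta|\le C/\delta$. So $k$ satisfies the bounds in (2). Integrating in $y$ gives
$|\partial_\xi Z|\le C\eps$ and $|\nabla Z|\le C/\delta$, and (2) follows.

We turn to (3), and omit $t$ and $\xi$ from the notation. From now on in this proof, constants may
depend on $\lambda$ but not on $\delta$ or $n$. The strip $\Sigma_\delta$ is invariant under diagonal
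translations, so $\G_{b^n}\varphi$ vanishes outside it. If $|x|$ is large, then
$\G_{b^n}\varphi=\A\varphi$. This is zero in case (B), and is bounded by
$C\delta^{-d}|x|^{-d-\alpha}$ in case (S). It remains to prove the uniform integrability.

\smallskip
\noindent\emph{Step 1: a chain rule.} Put
\[
\LL=\partial_t+\A+b^n(x)\cdot\nabla_x+b^n(y)\cdot\nabla_y,\qquad\text{so that}\qquad
\G_{b^n}=\LL+\Div b^n(x)+\Div b^n(y).
\]
For a smooth vector-valued function $X(x,y)$ define
\[
\Gamma(X)=|(\nabla_x+\nabla_y)X|^2\quad\text{in case (B)},\qquad
\Gamma(X)=\int_{\R^d}|X(x+e,y+e)-X(x,y)|^2\mu(de)\quad\text{in case (S)}.
\]
Suppose $\Lambda$ has bounded second derivatives on a convex set containing the range of $X$. The chain
rule in case (B), and Taylor's formula under the integral in case (S), give
\begin{equation}\label{eq:chain}
|\LL\Lambda(X)-D\Lambda(X)\,\LL X|\le\tfrac12\|D^2\Lambda\|_\infty\,\Gamma(X).
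\end{equation}

\smallskip
\noindent\emph{Step 2: estimates for $\zeta$.} By \eqref{eq:U},
\[
\LL\zeta=\frac{Y(x)-Y(y)}\delta,\qquad Y=\lambda U+(\Id+\nabla U)\,\hat a^n .
\]
The rough part $a^n$ has cancelled. In case (B) we have
\[
|\nabla Y|\le C\big(1+|\nabla\hat a^n|+|\nabla^2U|\big),\qquad
\Gamma(\zeta)=\delta^{-2}|\nabla U(x)-\nabla U(y)|^2 .
\]
In case (S) we have $|\nabla Y|\le\lambda$. Writing $U(x)-U(y)$ as an integral along the segment and
using Lemma~\ref{lem:U}(3), we also get, on $\Sigma_\delta$,
\[
|\zeta(x+e,y+e)-\zeta(x,y)|\le2\min(|e|^\gamma,1).
\]
As $2\gamma>\alpha$, this gives $\Gamma(\zeta)\le C$. In both cases, therefore,
\begin{equation}\label{eq:Q}
|\LL\zeta|+\Gamma(\zeta)\le\int_0^1Q_n\big(x+s(y-x)\big)\,ds\qquad\text{on }\Sigma_\delta,
\end{equation}
where $Q_n=C(1+|\nabla\hat a^n|+|\nabla^2U^n|^2)$ in case (B) and $Q_n=C$ in case (S).

\smallskip
\noindent\emph{Step 3: estimates for $Z$.} Put
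\[
\Xi(x,y)=|\LL\zeta|+\Gamma(\zeta)+|\Div b^n(y)|,\qquad
\langle\Xi\rangle(x)=\int_{B_2}\Xi(x,x+\delta z)\,dz .
\]
By \eqref{eq:chain}, $|\LL k|\le C\delta^{-d}\,\Xi\,\mathbf 1_{\Sigma_\delta}$. Integrating $\LL k$ in
$y$ and integrating by parts in the term $b^n(y)\cdot\nabla_yk$, we obtain
\[
\LL Z=\int_{\R^d}\big(\LL k+k\Div b^n(y)\big)\,dy,\qquad\text{hence}\qquad|\LL Z|\le C\langle\Xi\rangle .
\]
Next, we have
\[
\nabla Z=\int_{\R^d}(\nabla_x+\nabla_y)k\,dy,\qquad
Z(x+e)-Z(x)=\int_{\R^d}\big(k(x+e,y+e)-k(x,y)\big)\,dy .
\]
Both integrands vanish outside $\Sigma_\delta$, and $\rho$ is Lipschitz. So the Cauchy--Schwarz
inequality gives $\Gamma(Z)\le C\langle\Xi\rangle$.

\smallskip
\noindent\emph{Step 4: conclusion.} Apply \eqref{eq:chain} with $X=(\psi,Z,\zeta)$ and
$\Lambda(X)=\psi\rho(\zeta)/Z$, on the convex set
$[0,\|\psi\|_\infty]\times[(2/3)^d,2^d]\times\R^d$. Since $|\LL\psi|+\Gamma(\psi)\le C(1+|b^n(x)|)$,
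we find
\begin{equation}\label{eq:R}
|R_{\delta,n}|\le C\big\{1+|b^n(x)|+|\Div b^n(x)|+\Xi(x,x+\delta z)+\langle\Xi\rangle(x)\big\}.
\end{equation}
By \eqref{eq:moll} and Lemma~\ref{lem:U}(2), the sequences $|b^n|$, $|\Div b^n|$ and $Q_n$ are locally
uniformly integrable in $(t,x,\xi)$. By \eqref{eq:Q}, the right side of \eqref{eq:R} is bounded by a
sum of averages of their translates in $x$, by vectors of length at most one. The criterion of de la
Vall\'ee-Poussin and Jensen's inequality show that such averages are again locally uniformly
integrable.
\end{proof}

\begin{prop}[Kato inequality]\label{prop:kato}
Assume A.1--A.4, and let $(f_1,f_2)$ be a Kruzhkov pair with data $(u_{0,1},u_{0,2})$. Put
\[
w(t,x)=\E\int_If_1(1-f_2)(t,x,\xi)\,d\xi,\qquad w_0(x)=\E\big(u_{0,1}(x)-u_{0,2}(x)\big)^+ .
\]
Then, for all $0\le\psi\in C_c^\infty(\Pi_T)$,
\begin{equation}\label{eq:kato}
0\le\int w_0\,\psi(0)+\int w\,\big\{\partial_t\psi+\A\psi+\bar b\,|\nabla\psi|+h\psi\big\}.
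\end{equation}
\end{prop}

\begin{proof}
Let $g(t,x,\xi)=\E[f_1(1-f_2)(t,x,\xi)]$. Then
\[
|G(t,x,x+\delta z,\xi)-g(t,x,\xi)|\le\E|f_2(t,x+\delta z,\xi)-f_2(t,x,\xi)| .
\]
Translations are continuous in $L^1_{\rm loc}$, so
\begin{equation}\label{eq:transl}
G(t,x,x+\delta z,\xi)-g(t,x,\xi)\to0\quad\text{in }L^1_{\rm loc}\text{ as }\delta\to0,
\end{equation}
and this difference is bounded by one. The analogous statement holds for $G_0$.

Fix $\eps$. Choose $0\le\theta_0\in C_c^\infty(\Pi_T)$ such that $\theta_0(t,y)=1$ whenever
$(t,x)\in\supp\psi$ and $|x-y|\le1$. By Lemma~\ref{lem:kernel}(2), the pair
$(\varphi_{\delta,n},C\eps\theta_0)$ is admissible, with $C$ independent of $\eps,\delta,n$. By the
same bounds and \eqref{eq:moll}, for each $\delta$ we can choose $n=n(\delta)\ge1/\delta$ such that
$\varphi=\varphi_{\delta,n}$ satisfies
\[
\|\G_b\varphi-\G_{b^n}\varphi\|_{L^1}\le\delta .
\]
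We insert this pair in \eqref{eq:pair} and let $\delta\to0$.

By Lemma~\ref{lem:kernel}(1),
\[
\int G\,\G_{b^n}\varphi=\int g\,\big\{\partial_t\psi+\A\psi+\Div_x(b^n\psi)\big\}
+\int\big(G(t,x,x+\delta z,\xi)-g(t,x,\xi)\big)R_{\delta,n},
\]
where the last integral includes $z\in B_2$. That integral tends to zero, by \eqref{eq:transl} and
Lemma~\ref{lem:kernel}(3). In the first integral, $b^n$ may be replaced by $b$ in the limit.

Using $\int_{\R^d}\varphi\,dy=\psi$ and $\varphi\le C\delta^{-d}$, the same argument gives
\[
\int G_0\,\varphi(0)\to\int w_0\,\psi(0),\qquad
\int G\,(\partial_\xi c)\,\varphi\to\int g\,(\partial_\xi c)\,\psi .
\]
Also $|\int G\,c\,\partial_\xi\varphi|\le C\eps$. Finally, for $R$ large,
\[
\int\varphi^*\big(c(t,x,\cdot)-c(t,y,\cdot)\big)^*
\le C\sup_{|z|\le2\delta}\int_0^T\!\!\int_{B_R}\int_I
|\partial_\xi c(t,x+z,\xi)-\partial_\xi c(t,x,\xi)|\,d\xi\,dx\,dt\to0 .
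\]
We have proved that
\[
0\le\int w_0\,\psi(0)+\int g\,\big\{\partial_t\psi+\A\psi+b\cdot\nabla\psi
+(\Div_xb+\partial_\xi c)\psi\big\}+C\eps\big(1+C_0[\theta_0]\big).
\]
Here $C$ does not depend on $\eps$, and $\lambda$ no longer appears. Let $\eps\to0$. Since $g\ge0$,
assumptions A.2 and A.3 now give \eqref{eq:kato}.
\end{proof}

\begin{lem}\label{lem:gronwall}
Let $w$ and $w_0$ take values in $[0,1]$ and satisfy \eqref{eq:kato}. Then
$\|w\|_\infty\le C\|w_0\|_\infty$, where $C$ depends only on $d,\alpha,T,\bar b$ and $h$.
\end{lem}

\begin{proof}
We have $\int(\bar b+h)\varpi<\infty$ and $\|\A g\|_{L^1}\le C\|g\|_{W^{2,1}}$. By a cut-off argument,
\eqref{eq:kato} therefore extends to smooth $\psi\ge0$ that vanish near $t=T$ and are bounded by
$C\varpi$ together with their derivatives up to order two.

Let $0\le\phi\in C_c^\infty((0,T)\times\R^d)$. By \eqref{eq:K3}, the function
$\psi(t)=\int_t^TP_{s-t}\phi(s)\,ds$ belongs to this class. It satisfies
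$\partial_t\psi+\A\psi=-\phi$ and $|\nabla\psi(t)|\le\int_t^T|\nabla K_{s-t}|*\phi(s)\,ds$. As $\phi$ is
arbitrary, we obtain, almost everywhere,
\[
w(s)\le P_sw_0+\int_0^s\big\{|\nabla K_{s-t}|*(\bar bw)(t)+K_{s-t}*(hw)(t)\big\}\,dt .
\]
Put $M=\esssup e^{-\nu s}w(s,y)\le1$. By \eqref{eq:K1} and H\"older's inequality,
\[
M\le\|w_0\|_\infty+CM\Big(\|\bar b\|_{q,p}\big\|e^{-\nu s}s^{-(1+d/p)/\alpha}\big\|_{L^{q'}(0,T)}
+\|h\|_{q_1,p_1}\big\|e^{-\nu s}s^{-d/(\alpha p_1)}\big\|_{L^{q_1'}(0,T)}\Big).
\]
By A.2 and A.3, the two norms in $s$ are finite and tend to zero as $\nu\to\infty$. For large $\nu$
we get $M\le2\|w_0\|_\infty$.
\end{proof}

\subsection{Existence of entropy solution}

\begin{proof}[Proof of Theorem~\ref{thm:exist}]
Let $(b_n,c_n)$ and $u_n$ be as in the statement. Proposition~\ref{prop:approx} provides at least one
such sequence. The functions $\chi_n=\chi(u_n,\xi)$ take values in $[0,1]$, so every subsequence has a
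further subsequence that converges weakly-$*$ in $L^\infty(\Omega\times\Pi_T\times I)$. Its limit
is the tail distribution function of the associated Young measure.

Let $f_1$ and $f_2$ be two such limits, possibly equal. Apply Proposition~\ref{prop:double} to $u_n$
and $u_m$. Replacing their coefficients by $(b,c)$ in the integrals changes \eqref{eq:double} by at most
\[
C_\varphi\big(\|(b_n-b,c_n-c)\|+\|(b_m-b,c_m-c)\|\big).
\]
The function $\G_b\varphi+\partial_\xi(c\varphi)$ is integrable. We may therefore let $m\to\infty$ along
the subsequence defining $f_2$, and then $n\to\infty$ along the subsequence defining $f_1$. This shows
that $(f_1,f_2)$ is a Kruzhkov pair with data $(u_0,u_0)$, where
$C_0=2(1+\sup_n\|(b_n,c_n)\|)$. Proposition~\ref{prop:kato} and Lemma~\ref{lem:gronwall} give
\[
f_1(1-f_2)=0\quad\text{almost everywhere}.
\]
Taking $f_1=f_2$ shows that every limit takes only the values $0$ and $1$. By symmetry, any two limits
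then coincide. Call the common limit $f$.

Since $|\chi_n-f|=\chi_n(1-f)+f(1-\chi_n)$, weak convergence to $f$ implies strong convergence in
$L^1(\Omega\times(0,T)\times B_R\times I)$. Hence $u_n=\int_I\chi_n\,d\xi$ converges in
$L^1(\Omega\times(0,T)\times B_R)$ to an $I$-valued function $u$, which has a progressively measurable
version. Two approximating sequences can be interlaced, so $u$ does not depend on the sequence.

Along a subsequence, almost surely, $u_n\to u$ in $L^1_{\rm loc}$ and
$(b_n,\Div_xb_n,\partial_\xi c_n)\to(b,\Div_xb,\partial_\xi c)$ in $L^1_{\rm loc}$. The paths of $L$
are bounded on $[0,T]$, so the same is true after translation by $L_t$. We can thus pass to the limit
in \eqref{eq:kinetic} for all $\Psi$ simultaneously. By Lemma~\ref{lem:kinetic}, $u$ is an entropy
solution.
\end{proof}

\section{Uniqueness of entropy solution}\label{sec:unique}

\begin{proof}[Proof of Theorem~\ref{thm:unique}]
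By Proposition~\ref{prop:double}, the functions $f_i=\chi(u_i,\xi)$ form a Kruzhkov pair with data
$(u_{0,1},u_{0,2})$. For this pair $w=\E(u_1-u_2)^+$, so \eqref{eq:compare} follows from
Proposition~\ref{prop:kato} and Lemma~\ref{lem:gronwall}.

Now let $b$ be bounded and $h$ constant. The proof of Proposition~\ref{prop:kato} then gives
\eqref{eq:kato} with $\|b\|_\infty$ in place of $\bar b$. Put $\varpi_R(x)=\varpi(x/R)$ for $R\ge1$.
Since $|\nabla\varpi|+|\A\varpi|\le C\varpi$, scaling gives
\[
\|b\|_\infty|\nabla\varpi_R|+|\A\varpi_R|\le CR^{-1}\varpi_R .
\]
As in the proof of Lemma~\ref{lem:gronwall}, we may take $\psi=\phi(t)\varpi_R(x)$ in \eqref{eq:kato},
with $0\le\phi\in C_c^\infty([0,T))$. Gronwall's lemma yields, for almost every $t$,
\[
\int_{\R^d}w(t,x)\varpi_R(x)\,dx\le e^{(h+C/R)t}\int_{\R^d}w_0(x)\varpi_R(x)\,dx .
\]
Letting $R\to\infty$ through the integers proves \eqref{eq:L1}.
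\end{proof}

\appendix
\section{A pathwise doubling inequality}
Here $\omega$ is fixed. For $i=1,2$, let $v_i$ satisfy \eqref{eq:kinetic} with datum $u_{0,i}$,
coefficients $(\tilde b_i,\tilde c_i)$ and operator $\tilde\D_i$. We assume that $\tilde b_i$,
$\Div_x\tilde b_i$ and $\partial_\xi\tilde c_i$ are locally integrable and that $\tilde c_i$ vanishes at
$\xi=0,1$. For coefficient pairs this holds almost surely.

\begin{lem}\label{lem:path}
Let $(\varphi,\theta)$ be admissible and Lipschitz in $t$, with continuous first derivatives in the other
variables. Then
\begin{align}
0\le{}&\int\chi(u_{0,1}(x),\xi)\,\bar\chi(u_{0,2}(y),\xi)\,\varphi(0,x,y,\xi)
+\int\varphi^*\big(\tilde c_1(t,x,\cdot)-\tilde c_2(t,y,\cdot)\big)^*\notag\\
&+\int\chi(v_1(t,x),\xi)\,\bar\chi(v_2(t,y),\xi)\Big\{\partial_t\varphi
+\Div_x\big(\tilde b_1(t,x,\xi)\varphi\big)\notag\\
&\hspace{4.4cm}+\Div_y\big(\tilde b_2(t,y,\xi)\varphi\big)
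+\partial_\xi\big(\tilde c_1(t,x,\xi)\varphi\big)\Big\}\notag\\
&+\sum_{i=1}^2\Big\{\int\chi(u_{0,i},\xi)\,\xi\,\theta(0,x)
+\int\chi(v_i,\xi)\,\tilde\D_i(\xi\theta)\Big\}.\label{eq:path}
\end{align}
\end{lem}

\begin{proof}
For $t<0$ put $v_i(t)=u_{0,i}$ and $\tilde b_i=0$, $\tilde c_i=0$. Then \eqref{eq:kinetic} holds on
$(-\infty,T)$ with no initial term. Extend $\varphi$ and $\theta$ to $t<0$ by multiplying their values
at $t=0$ by $(1+t)^+$. The initial terms in \eqref{eq:path} are then exactly the contributions of
negative times to the terms with $\partial_t\varphi$ and $\partial_t\theta$. So it suffices to prove
\eqref{eq:path} on $(-\infty,T)$ without initial terms. Mollification in $t$ preserves
\eqref{eq:adm}, so we may assume that $\varphi$ and $\theta$ are of class $C^1$.

Let $\varrho_\tau$ be a standard mollifier on $\R$, with $\tau$ small. Let $H_\vartheta$ be smooth and
nondecreasing, equal to $0$ on $(-\infty,0]$ and to $1$ on $[\vartheta,\infty)$. Put
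$\theta_\tau(s,y)=\int\theta(t,y)\varrho_\tau(t-s)\,dt$ and
\begin{align*}
\Psi_1(t,x,\xi)&=\iint\varphi(t,x,y,\xi)\,\varrho_\tau(t-s)\,H_\vartheta\big(\xi-v_2(s,y)\big)\,dy\,ds
+\xi\,\theta(t,x),\\
\Psi_2(s,y,\xi)&=\iint\varphi(t,x,y,\xi)\,\varrho_\tau(t-s)\,H_\vartheta\big(v_1(t,x)-\xi\big)\,dx\,dt
-\xi\,\theta_\tau(s,y).
\end{align*}
By \eqref{eq:adm} and $\varphi\ge0$, the function $\Psi_1$ is nondecreasing in $\xi$ and $\Psi_2$ is
nonincreasing. Also $\int\tilde\D_2\Psi=0$ for every test function $\Psi$, because $\tilde c_2$
vanishes at $\xi=0,1$. Therefore
\[
\int\chi(v_1,\xi)\,\tilde\D_1\Psi_1\ge0,\qquad
\int\bar\chi(v_2,\xi)\,\tilde\D_2\Psi_2=\int\chi(v_2,\xi)\,\tilde\D_2(-\Psi_2)\ge0 .
\]
We add these inequalities, and write $v_1=v_1(t,x)$ and $v_2=v_2(s,y)$. The parts containing $\theta$ give
$\int\chi(v_1,\xi)\tilde\D_1(\xi\theta)+\int\chi(v_2,\xi)\tilde\D_2(\xi\theta_\tau)$. In the other parts,
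we integrate the $\partial_\xi$ terms in $\xi$ and let $\vartheta\to0$. The terms containing
$\varrho_\tau'$ cancel. What remains is the integral, against $\varrho_\tau(t-s)$, of
\begin{align*}
&\int_I\chi(v_1,\xi)\bar\chi(v_2,\xi)\big\{\partial_t\varphi+\Div_x(\tilde b_1(t,x,\xi)\varphi)
+\Div_y(\tilde b_2(s,y,\xi)\varphi)\big\}\,d\xi\\
&\qquad+\mathbf 1_{\{v_1>v_2\}}\big\{\tilde c_1(t,x,v_1)\,\varphi(t,x,y,v_1)
-\tilde c_2(s,y,v_2)\,\varphi(t,x,y,v_2)\big\}.
\end{align*}
Adding and subtracting $\tilde c_1(t,x,v_2)\varphi(t,x,y,v_2)$, we bound the second line by
\[
\int_I\chi(v_1,\xi)\bar\chi(v_2,\xi)\,\partial_\xi\big(\tilde c_1(t,x,\xi)\varphi\big)\,d\xi
+\varphi^*\big(\tilde c_1(t,x,\cdot)-\tilde c_2(s,y,\cdot)\big)^* .
\]
Finally let $\tau\to0$. Time translations of $\chi(v_2,\xi)$, $\tilde b_2$, $\Div_x\tilde b_2$ and
$\partial_\xi\tilde c_2$ are continuous in $L^1_{\rm loc}$, and the factors $\chi,\bar\chi$ are bounded.
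So we obtain \eqref{eq:path}.
\end{proof}

\end{document}
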